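\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}
\title{Convex Tessellations, Long Edges and Dihedral Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We construct geodesic triangulations of the unit sphere $S^d$ with all edges of length at least $a$ and with combinatorial spread at least $c_da^{-d}$. Hence Gromov's angular spread inequality for convex polytopes does not extend to convex tessellations in any dimension $d\ge2$. For $d=2$ we show that the exponent is sharp. We also find spherical polytopes that cannot be shrunk without increasing a dihedral angle, which solves Gromov's shrinking problem in the negative.
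\end{abstract}
\tableofcontents

\section{Edge Lengths, Combinatorial Radius and Angular Spread}

A \emph{convex tessellation} $T$ of the unit sphere $S^d\subset\R^{d+1}$, $d\ge2$, is a finite face-to-face decomposition into convex spherical $d$-polytopes, called \emph{cells}, each contained in an open hemisphere. Let $a(T)$ be the length of the shortest edge of $T$.

The \emph{combinatorial radius} $\Rad(T)$ is the supremum of the numbers $N$ for which there is a continuous map $f:S^d\to S^d$ of non-zero degree with
$$\operatorname{diam}f(\sigma)\le 1/N\quad\text{for all cells }\sigma .$$
Below, $c$ and $C$ denote positive constants that depend only on the dimension, unless we say otherwise.

\step{Remark on Cubical Spreads.} In [Gr2022] the size of $T$ is measured by the spreads $\square^{d+1}_{comb}$ and $\square^{d}_{comb}$. One takes a map of non-zero degree from $S^d$ to $\partial[-1,1]^{d+1}$, or a map to $[-1,1]^d$ that is non-zero on relative $d$-dimensional homology. The pullbacks of the facets must be unions of cells, and one counts the cells in a shortest chain joining the pullbacks of two opposite facets.

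Both spreads lie between $c\Rad(T)-C$ and $C\Rad(T)+C$. For the lower bound, compose $f$ with the radial projection to the cube, enlarge the pullbacks of the facets to unions of cells (or of dual cells), and take Urysohn functions of the opposite pairs as new coordinates. For the upper bound, take truncated combinatorial distance functions as coordinates, as in Lemma 5.A of [Gr2022]. In both cases the linear homotopy preserves the degree.

The \emph{angular spread} is defined in the same way, with the spherical lengths of edge paths in place of the numbers of cells.

\step{Polytopal Example.} Let $T$ be the normal fan of a convex polytope $X\subset\R^{d+1}$. The edge lengths of $T$ are the complementary dihedral angles $\pi-\angle$ of $X$. Gromov's angular spread theorem [Gr2022, 1.A], which he derives from a scalar curvature inequality, bounds the angular spread of $T$ by $C$. Consequently [Gr2022, 1.B],
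$$\Rad(T)\le C/a(T).\leqno(\ast)$$

In the remark following 1.C in [Gr2022], Gromov suggests that these inequalities hold for all convex tessellations. They do not.

\head{1.A. Spiral Theorem.} \emph{For every $d\ge2$ and all sufficiently small $a>0$ there is a geodesic triangulation $T$ of $S^d$ with}
$$a(T)\ge a\qquad\text{and}\qquad \Rad(T)\ge c\,a^{-d}.$$

This is proved in sections 2 and 3. A path of $m$ edges in $T$ has length at least $ma$, so we obtain the following.

\head{1.B. Corollary.} \emph{The angular spreads of these triangulations are at least $c\,a^{1-d}$, and so are unbounded. None of the statements 1.A, 1.B, 1.C of \textup{[Gr2022]} extends to convex tessellations, in any dimension $d\ge2$ and with any constant.}

\medskip
On $S^2$, Corollary 1.1.F of [Gr2022] bounds $\Rad(T)$ by an unspecified function of $a(T)$. In section 4 we determine this function up to a logarithm.

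\head{1.C. Quadratic Spread Theorem.} \emph{Every convex tessellation $T$ of $S^2$ with $a(T)\ge a$, where $0<a\le\frac12$, satisfies}
$$\Rad(T)\le C\,a^{-2}\log(1/a).$$

Thus the sharp exponent on $S^2$ is $2$, against $1$ in $(\ast)$. This suggests a quantitative form of the case $k=1$ of Conjecture 1.1.G in [Gr2022].

\head{1.D. Conjecture.} \emph{All convex tessellations of $S^d$ satisfy $\Rad(T)\le C\,a(T)^{-d}$.}

\subsection{Polytopes That Cannot Be Shrunk}

Problem 7.A of [Gr2022] arose from the surgery at corners proposed in [Gr2014]. It asks whether every convex spherical polytope can be deformed to a point within its combinatorial type, with no dihedral angle ever exceeding its initial value. Gromov notes that this is possible for polygons and for sufficiently round polytopes. In section 5 we show that it is impossible in general.

\head{1.1.A. Non-Shrinking Theorem.} \emph{For every $n\ge6$ there are a convex polytope $Y_0\subset S^{n-1}$ and a number $\delta>0$ with the following property. Let $Y_t$, $0\le t<1$, be a continuous family of convex spherical polytopes of the combinatorial type of $Y_0$, whose dihedral angles are at most the corresponding angles of $Y_0$. Then $\operatorname{diam}Y_t\ge\delta$ for all $t$.}

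\step{On Earlier Work.} Convex tessellations that are not normal fans are classical; see [CH1980] and [DRS2010]. The point of 1.A is that they can violate the metric inequalities satisfied by normal fans by an unbounded factor.

Three known ideas enter our proofs. The tame norms of section 2 are a homogeneous version of H\"ormander's slowly varying metrics [H\"o1979]. We triangulate them by the method of perturbed Delaunay stars from [BWY2015] and [BDG2018]. The invariant projective structures on groups of units of commutative algebras, used in section 3, are familiar from the theory of affine tori [Ben2000]. The one substantial theorem that we quote without proof is that of Below and Dobbins, stated as 5.B.

\step{What Is Not Proved Here.} We have no upper bound on $\Rad(T)$ for $d\ge3$, so Conjecture 1.1.G of [Gr2022] remains open. So does the shrinking problem for $n=4,5$. We also fall short of the main remaining scalar curvature question of [Gr2022]. The spin condition has been removed from the distance versions of the comparison theorems with spheres and balls [WWXZ2026], but we do not decide whether it is needed in the area version [Gr2022, 2.1.A].

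\section{Tame Norms and Their Triangulations}

We regard $S^d$ as the space of rays $[p]$ in $\R^{d+1}$, and write $|\cdot|$ for the standard norm. A smooth family of Euclidean norms $\|\cdot\|_p$ on $\R^{d+1}$, indexed by $p\ne0$, is called \emph{$K$-tame} if it has the following three properties.

\smallskip
$\bullet_{hom}$\quad $\|v\|_{tp}=t^{-1}\|v\|_p$ for $t>0$.

$\bullet_{size}$\quad $\|v\|_p\ge|v|/|p|$ and $\|p\|_p\le K$.

$\bullet_{slow}$\quad $\bigl|\partial_u\|v\|_p\bigr|\le K\|u\|_p\|v\|_p$, where $\partial_u$ is the derivative in $p$ along $u$.

\smallskip\noindent
The quotient norms on the spaces $\R^{d+1}/\R p$ define a Riemannian metric $g$ on $S^d$. This metric may be extremely anisotropic. Nevertheless, great circles are almost straight in it below a fixed scale, and this is enough to triangulate it.

\head{2.A. Triangulation Lemma.} \emph{Let $\|\cdot\|_p$ be $K$-tame. Suppose that for every unit vector $p$ there is a $v$ with $\|v\|_p\le1$ and $|p\wedge v|\ge a$. Then $S^d$ has a triangulation by convex spherical simplices of $g$-diameter at most $1$, all of whose edges have spherical length at least $c(d,K)\,a$.}

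\step{Proof.} We first choose a small $\eta=\eta(d)$, and then a small $\eps=\eps(d,K)$. The constants in $O(\cdot)$ depend on $d$ and $K$.

\step{Charts.} For a unit vector $p$, let $H_p$ be its $\|\cdot\|_p$-orthogonal complement, with the Euclidean structure $\|\cdot\|_p$. The \emph{chart at $p$} is the map $y\mapsto[p+y]$, $y\in H_p$. It sends Euclidean simplices to spherical simplices.

Integrating $\bullet_{slow}$ along segments gives $\|v\|_{p+y}=(1+O(\|y\|_p))\|v\|_p$ for small $\|y\|_p$. Since $1\le\|p\|_p\le K$, the metric $g$ in this chart differs from the Euclidean one by a factor $1+O(\|y\|_p)$. On the $100\eps$-ball, therefore, $g$-distances and Euclidean distances agree up to $O(\eps^2)$. It follows that, on the balls used below, the changes between charts at nearby points are $O(\eps^2)$-close to Euclidean isometries.

Let $s_p$ be the maximum of $|p\wedge v|$ over the $\|\cdot\|_p$-unit vectors $v\in H_p$. Orthogonal projection to $H_p$ does not change $p\wedge v$, so $s_p\ge a$. Diagonalizing the quadratic form $|p\wedge v|^2$, we find a linear form $\ell_p$ of norm one on $H_p$ with
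\begin{equation}\label{long}
s_p|\ell_p(v)|\le|p\wedge v|\le s_p\|v\|_p .
\end{equation}

\step{Vertices.} Take a maximal $\eps$-separated set in $(S^d,g)$. Move its points one at a time, each point $p$ by at most $\eps/10$ in the chart at $p$. Consider the points within distance $30\eps$ of $p$ that have already been moved. We require the new position of $p$ to be at distance at least $\eta\eps$ from

\smallskip
(i) the affine span of any $d$ or fewer of these points;

(ii) the sphere through any $d+1$ of them that are affinely independent;

(iii) the level hyperplane of $\ell_p$ through any one of them.

\smallskip\noindent
There are at most $C$ conditions, and each excludes a volume at most $C\eta\eps^d$ from the available ball. So all of them can be met if $\eta$ is small. Let $Z$ be the resulting set. It is $0.7\eps$-separated and $1.2\eps$-dense.

Consider a subset of $Z$ of diameter at most $20\eps$, in any nearby chart. By (i) and induction on the number of points, any $d+1$ of its points satisfy
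$$|\det(1,y_i)|\ge c\,\eps^d .$$
Any $d+2$ of its points satisfy
$$\bigl|\det(1,y_i,\|y_i\|^2)\bigr|\ge c\,\eps^{d+2}.$$
Indeed, up to sign, this is the previous determinant for the first $d+1$ points multiplied by the power of the last point with respect to their sphere, and (ii) applies. A change of chart alters the two determinants, apart from a common sign, by $O(\eps^{d+1})$ and $O(\eps^{d+3})$. Hence, for small $\eps$, \emph{whether one of these points lies inside the sphere through $d+1$ others does not depend on the chart.}

\step{Stars.} For $z\in Z$, take the points of $Z$ within $10\eps$ of $z$ and form their Euclidean Delaunay triangulation in the chart at $z$. By density, every empty ball with $z$ on its boundary has radius at most $1.3\eps$. So $z$ is an interior vertex, and the simplices of its star have circumradius at most $1.3\eps$.

Let $z'$ be another vertex of a $d$-simplex in this star. In the chart at $z'$ the simplex has circumradius at most $1.4\eps$, by the lower bound on its volume. Its circumscribed ball is again empty, by the independence just proved. So the simplex also belongs to the star of $z'$.

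The stars therefore fit together into a finite abstract simplicial complex. Map each of its simplices onto the spherical simplex with the same vertices, by taking rays through convex combinations of these vertices. Each open star is mapped homeomorphically onto an open subset of $S^d$. The map is a local homeomorphism of a compact space, hence a covering. Since $d\ge2$, each component is mapped homeomorphically onto $S^d$. This gives the triangulation, and its simplices have $g$-diameter at most $3\eps\le1$.

\step{Edges.} Given an edge, let $p$ be the original position of the endpoint that was moved later. Write the endpoints as $[p+y]$ and $[p+y']$. Then
$$(p+y)\wedge(p+y')=p\wedge(y'-y)+y\wedge y'.$$
By (iii) and \eqref{long}, the first term has norm at least $s_p\eta\eps$. By $\bullet_{size}$ and \eqref{long},
$$|y\wedge y'|\le|y|\,|p\wedge y'|+|y'|\,|p\wedge y|=O(s_p\eps^2).$$
Also $|p+y|$ and $|p+y'|$ are $1+O(\eps)$. So the edge has length at least $\frac12\eta\eps a$. QED.

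\section{Spiral Norms and the Proof of Theorem 1.A}

Our simplices will be needles of length about $a$, directed along the orbits of a spiral projective flow. Their widths in the remaining directions will be about $a^2,\dots,a^d$. After one revolution an orbit misses its starting point by about $a^{-d}$ times the smallest width.

\step{The Algebra.} Identify $\R^{d+1}$ with the commutative algebra $\mathbb C\times\R^{d-1}$, and write its elements as $p=(w,x_1,\dots,x_{d-1})$ and $v=(v_0,v_1,\dots,v_{d-1})$. Fix distinct real numbers $\lambda_1,\dots,\lambda_{d-1}$ such that the polynomial $P(t)=\prod_j(t-\lambda_j)$ satisfies $\operatorname{Re}P(i)\ne0$. Any large distinct numbers will do. Put
$$\xi=(i,\lambda_1,\dots,\lambda_{d-1}),\qquad J=(i,0,\dots,0).$$
The minimal polynomial of $\xi$ is $(t^2+1)P(t)$. Hence $1,\xi,\dots,\xi^d$ is a basis of the algebra. Let $\omega_0,\dots,\omega_d$ be the dual basis. We need two facts about it.

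First, write $i/P(i)=\alpha+\beta i$ with real $\alpha,\beta$. Then $J=(\alpha+\beta\xi)P(\xi)$, and so
\begin{equation}\label{period}
\omega_d(J)=\beta=\operatorname{Re}\bigl(1/P(i)\bigr)\ne0 .
\end{equation}

Second, for $\rho\ge0$ let $N_\rho(y)=\sum_{k=0}^de^{k\rho}|\omega_k(y)|$. Then
\begin{equation}\label{mult}
N_\rho(yy')\le C\,N_\rho(y)N_\rho(y'),
\end{equation}
with $C$ independent of $\rho$. It suffices to check that $N_\rho(\xi^m)\le Ce^{m\rho}$ for $m\le2d$. This is clear for $m\le d$. For $m>d$ the element $\xi^m$ is a fixed combination of $1,\dots,\xi^d$, so $N_\rho(\xi^m)\le Ce^{d\rho}$.

\step{The Norms.} Let $0<a\le\frac12$, $M=a^{-d}$ and $\delta=e^{-6M}$. On the cone
$$U=\{\delta|w|<x_j<|w|\ \text{ for all } j\}$$
define $s=(s_1,\dots,s_{d-1})$ by $s_j=\log(x_j/|w|)$, and let $s^*=(-3M,\dots,-3M)$. Since $M>\log(1/a)$, there is a smooth function $\rho(s)$ with $0\le\rho\le\log(1/a)$ and $|\nabla\rho|\le1$, such that
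$$\rho=\log(1/a)\ \text{ for }|s-s^*|\le M,\qquad \rho=0\ \text{ for }|s-s^*|\ge2M .$$
Regard $\rho$ as a function of $p$ that vanishes outside $U$. Set
$$\|v\|_{p,0}^2=\frac{|v|^2}{|p|^2}+\sum_{j=1}^{d-1}\frac{v_j^2}{x_j^2+\delta^2|p|^2},$$
$$\|v\|_p^2=\|v\|_{p,0}^2+\sum_{k=1}^d\bigl(e^{k\rho(p)}-1\bigr)^2\,\omega_k(v/p)^2 .$$
The division $v/p$ is performed in the algebra. It makes sense on $U$, and outside $U$ the last sum is understood to be zero.

\head{3.A. Spiral Norm Lemma.} \emph{This family is $C$-tame, with $C$ independent of $a$. For every unit vector $p$ there is a $v$ with $\|v\|_p\le1$ and $|p\wedge v|\ge ca$.}

\step{Proof.} Properties $\bullet_{hom}$ and $\bullet_{size}$ are immediate, since $\omega_k(1)=0$ for $k\ge1$.

The norm $\|v\|_p$ is the length of a vector whose components are linear in $v$. For $\bullet_{slow}$ it suffices to bound the derivative of each component by $C\|u\|_p\|v\|_p$. Put $m_j=(x_j^2+\delta^2|p|^2)^{1/2}$. The components of $\|v\|_{p,0}$ satisfy this bound because
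$$\bigl|\partial_u\log|p|\bigr|\le\frac{|u|}{|p|},\qquad|\partial_u\log m_j|\le\frac{|u_j|}{m_j}+\frac{|u|}{|p|}.$$

On $U$ we have $|w|\le|p|\le C|w|$ and $x_j\le m_j\le Cx_j$. So $\|v\|_{p,0}$ is comparable with $|v/p|$ there, and hence
\begin{equation}\label{comp}
c\,N_\rho(v/p)\le\|v\|_p\le C\,N_\rho(v/p)\qquad\text{on }U .
\end{equation}
Moreover $\partial_us_j=u_j/x_j-\operatorname{Re}(u_0/w)$, so $|\partial_u\rho|\le C\|u\|_p$. The remaining components have derivatives
$$\partial_u\Bigl[(e^{k\rho}-1)\,\omega_k\Bigl(\frac vp\Bigr)\Bigr]=k(\partial_u\rho)\,e^{k\rho}\omega_k\Bigl(\frac vp\Bigr)-(e^{k\rho}-1)\,\omega_k\Bigl(\frac up\cdot\frac vp\Bigr).$$
Both terms are at most $C\|u\|_p\|v\|_p$ in absolute value, by \eqref{mult} and \eqref{comp}. This proves tameness.

Now let $|p|=1$. If $p\notin U$, take $v=(v_0,0,\dots,0)$, where $v_0\in\mathbb C$ is a unit vector orthogonal to $w$. Then $\|v\|_p=|p\wedge v|=1$. If $p\in U$, take $v=e^{-\rho}\xi p$. Then $\|v\|_p\le C$ by \eqref{comp}. The component of $v$ along $(iw,0,\dots,0)$, which is orthogonal to $p$, has length $e^{-\rho}|w|\ge ca$. It remains to divide $v$ by $C$. QED.

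\head{3.B. Conclusion of the Proof of Theorem 1.A.} Choose $p^*\in U$ with $s(p^*)=s^*$, and define $E:\R^d\to S^d$ by
$$E(t)=\Bigl[p^*\exp\Bigl(\sum_{k=1}^dt_ka^k\xi^k\Bigr)\Bigr].$$
If $E(t)=E(t')$, then
$$\sum_{k=1}^d(t_k-t_k')a^k\xi^k\in2\pi mJ+\R\cdot1\quad\text{for some integer }m .$$
If $m=0$, then $t=t'$. If $m\neq0$, then $|t_d-t_d'|\ge2\pi|\beta|a^{-d}$ by \eqref{period}. Also $|s(E(t))-s^*|\le C|t|$. So, for a small enough $c$, the map $E$ is injective on the closed ball $B$ of radius $r=ca^{-d}$ about the origin, and $e^{\rho}=1/a$ on $E(B)$.

The forms $v\mapsto\omega_k(v/p)$, $k\ge1$, vanish on $p$, so they descend to $\R^{d+1}/\R p$. Therefore, on $B$,
$$E^*g\ \ge\ \sum_{k=1}^d(a^{-k}-1)^2a^{2k}dt_k^2\ \ge\ \tfrac14|dt|^2 .$$
In particular, $E$ embeds $B$ into $S^d$.

Map $B$ onto the unit sphere by the standard $(\pi/r)$-Lipschitz map that sends $\partial B$ to a point, and send the complement of $E(B)$ to the same point. This gives a map $f:S^d\to S^d$ of degree $\pm1$, which is $(2\pi/r)$-Lipschitz with respect to $g$.

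By 2.A and 3.A there is a geodesic triangulation $T$ with $a(T)\ge ca$ whose simplices have $g$-diameter at most $1$. The map $f$ shows that $\Rad(T)\ge r/2\pi$. Rescaling $a$ by a constant gives the theorem. QED.

\section{Growth of Area, Short Loops and the Proof of Theorem 1.C}

In this section $T$ is a convex tessellation of $S^2$ with $a(T)\ge a$, where $a\le\frac12$. For a union of cells $\Omega$, let $\Omega^+$ be the union of all cells that meet $\Omega$. The \emph{balls} about a cell $\sigma$ are $B_0(\sigma)=\sigma$ and $B_{j+1}(\sigma)=B_j(\sigma)^+$.

Let $\alpha_{\sigma,v}\in(0,\pi)$ be the angle of the cell $\sigma$ at its vertex $v$. The corner triangles of $\sigma$ with two sides of length $a/2$ have disjoint interiors, and the one at $v$ has area at least $ca^2\sin\alpha_{\sigma,v}$. Hence
\begin{equation}\label{corner}
\sum_{v\in\sigma}\sin\alpha_{\sigma,v}\le Ca^{-2}\area(\sigma).
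\end{equation}

\head{4.A. Area Growth Lemma.} \emph{If $\area(\Omega)\le\pi/2$, then}
$$\area(\Omega^+)\ge(1+ca^2)\area(\Omega).$$

\step{Proof.} By the Gauss--Bonnet formula, $\area(\Omega)$ is congruent modulo $\pi$ to the sum of all angles of all cells in $\Omega$. The angles around each vertex add up to $2\pi$. So this sum is congruent to minus the sum of the angles that the other cells of $\Omega^+$ have at the vertices of $\Omega$. The function $|\sin|$ is subadditive and $\pi$-periodic. Therefore \eqref{corner} gives
$$\tfrac2\pi\area(\Omega)\le\sin\area(\Omega)\le Ca^{-2}\bigl(\area(\Omega^+)-\area(\Omega)\bigr).$$
QED.

\head{4.B. Short Loop Lemma.} \emph{There is a positive integer $R\le Ca^{-2}\log(1/a)$ with the following property. Every ball $B_R(\sigma_0)$ of area at most $\pi/2$ contains a simple closed edge path, both sides of which have area greater than $4\pi/3$.}

\step{Proof.} Let $r=\lceil Ka^{-2}\log(1/a)\rceil$, where $K$ is a large absolute constant. Put $R=2r+2$ and $B_j=B_j(\sigma_0)$.

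\step{1. The ball $B_{r+1}$ lies near an equator.} By 4.A, $\area(B_{r+2})\le\frac\pi2(1+ca^2)^{-r}$. By \eqref{corner}, if $K$ is large, the sum of the numbers $\operatorname{dist}(\alpha_{\sigma,v},\pi\mathbb Z)$ over all corners of all cells in $B_{r+2}$ is less than $\frac1{100}$.

Each of these numbers is the angle between the great circles through the two edges at the corner. Any two edges of $B_{r+1}$ are connected by a chain of distinct corners of cells in $B_{r+2}$. So all edges of $B_{r+1}$ lie on great circles that make angles less than $\frac1{100}$ with one equator. The cells of $B_{r+1}$ have small area, so they lie in the $\frac1{100}$-neighbourhood of this equator.

If some closed edge path in $B_r$ winds around this band a non-zero number of times, then so does some simple closed edge path, and we are done. Assume that there is no such path. Use the coordinates
$$(\theta,z)\mapsto[(\cos\theta,\sin\theta,z)].$$
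Then $B_r$ lifts to the $(\theta,z)$-plane, and \emph{the lift is disjoint from its translates by $\theta\mapsto\theta\pm2\pi$.} We identify $B_r$ with this lift, and place a vertex of $\sigma_0$ at $\theta=0$.

\step{2. Widths of cells.} Each edge is the graph of a solution of $z''+z=0$ over an interval of length at least $a/2$. Each cell $\sigma$ is convex and contains neither pole, so it lies over an interval of length less than $\pi$. Let $w_\sigma(\theta)$ be the length of its vertical section, extended by zero outside this interval. As a distribution,
$$w_\sigma''+w_\sigma=\sum_{v\in\sigma}k_{\sigma,v}\,\delta_{\theta_v},$$
where $\theta_v$ is the coordinate of the vertex $v$ and $k_{\sigma,v}$ is a signed sum of the slopes of the two edges of $\sigma$ at $v$. Each edge is an upper side of one cell and a lower side of another, so
\begin{equation}\label{balance}
\sum_{\sigma\ni v}k_{\sigma,v}=0
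\end{equation}
at every vertex $v$ of $B_{r-1}$.

The number $k_{\sigma,v}$ is positive at the leftmost and the rightmost vertex of $\sigma$. By convexity it is negative at the other vertices. Put $b_{\sigma,v}=\max(-k_{\sigma,v},0)$.

Inside its interval, $w_\sigma$ satisfies $w_\sigma''\le-\sum_vb_{\sigma,v}\delta_{\theta_v}$, and it vanishes at the two ends. Each $\theta_v$ with $b_{\sigma,v}>0$ is at distance at least $a/2$ from both ends. So the Green function of the interval with pole $\theta_v$ is at least $\frac12(\frac a2-|\theta-\theta_v|)_+$. It follows that
\begin{equation}\label{green}
w_\sigma\ \ge\ \frac a8\sum_{v\in\sigma}b_{\sigma,v}\,\mathbf 1_{[\theta_v-a/4,\ \theta_v+a/4]} .
\end{equation}

\step{3. An upper bound on widths.} All angles of cells are less than $\pi$, so each vertex has an edge going to the right and an edge going to the left. Hence through our vertex at $\theta=0$ there passes an edge path, with at most $C/a$ edges, that is the graph of a function $\zeta$ defined on an interval containing $[-8\pi,8\pi]$.

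Let $\Omega_0$ be the union of the cells that contain a vertex $v$ of this path with $|\theta_v|\le5\pi$. Obtain $\Omega_{j+1}$ from $\Omega_j$ by adding all cells that contain a vertex $v$ of $\Omega_j$ with $|\theta_v|\le5\pi$. We consider only $j\le r/2$; then the path and all $\Omega_j$ lie in $B_{r-1}$, if $K$ is large. Put
$$W_j=\sum_{\sigma\subset\Omega_j}w_\sigma .$$

The difference $\zeta(\theta+2\pi)-\zeta(\theta)$ never vanishes. So over $[-6\pi,6\pi]$ the graph of $\zeta$ lies between the graphs of $\zeta(\theta-2\pi)$ and $\zeta(\theta+2\pi)$. The set $\Omega_j$ is connected, lies over $[-6\pi,6\pi]$, meets the first graph and misses the other two. So it too lies between them.

Let $\beta_v$ be the jump of $\zeta'$ at a vertex $v$ of the path. Solving the equation $\zeta''+\zeta=\sum\beta_v\delta_{\theta_v}$, we find for $|\theta|\le\pi$ that
$$W_j(\theta)\le|\zeta(\theta+2\pi)-\zeta(\theta-2\pi)|=\Bigl|\sum_{|\theta_v-\theta|<2\pi}\beta_v\sin(\theta-\theta_v)\Bigr|\le\sum_{|\theta_v|\le3\pi}|\beta_v| .$$
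The sum of $k_{\sigma,v}$ over the cells at $v$ that lie below the path equals $\beta_v$. So $|\beta_v|\le\sum_\sigma b_{\sigma,v}$ by \eqref{balance}. Together with \eqref{green}, this gives
\begin{equation}\label{upper}
\int_{-\pi}^{\pi}W_j\ \le\ Ca^{-2}\int_{-4\pi}^{4\pi}W_0 .
\end{equation}

\step{4. Exponential growth of widths.} For $2\le L\le10$, let $I_L=[-\pi L/2,\pi L/2]$. Let $\psi_L(\theta)=\cos^2(\theta/L)$ on $I_L$ and $\psi_L=0$ elsewhere. This is a $C^{1,1}$ function, and
$$\psi_L''+\psi_L\ge\tfrac1{50}\ \text{ on }I_L,\qquad 0\le\partial_L\psi_L\le1 .$$
Put $\kappa=a^2/6400$, and let $2\le L'\le L\le\min(10,L'+\kappa)$. Then for all $\theta$
\begin{equation}\label{avg}
\int_{\theta-a/4}^{\theta+a/4}\psi_{L'}\ \ge\ \frac a8\,\psi_L(\theta).
\end{equation}
Indeed, if $|\theta|\le1$, the integrand is at least $\frac12$. If $1\le\theta\le\pi L/2$, it is at least $\psi_L(\theta)$ on $[\theta-\frac a4,\theta-\frac a8]$. The case of negative $\theta$ is symmetric.

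Let $\sum'$ denote summation over the cells $\sigma$ of $\Omega_{j+1}$ that are not in $\Omega_j$, and over their vertices $v$. Every cell at a vertex $v$ of $\Omega_j$ with $\theta_v\in I_L$ belongs to $\Omega_{j+1}$. Integrating by parts and using \eqref{balance}, we obtain
$$\frac1{50}\int_{I_L}W_j\le\int W_j(\psi_L''+\psi_L)=\sum_{\sigma\subset\Omega_j}\sum_{v\in\sigma}k_{\sigma,v}\psi_L(\theta_v)\le{\sum}'\,b_{\sigma,v}\psi_L(\theta_v).$$
By \eqref{green} and \eqref{avg},
$$\int(W_{j+1}-W_j)\psi_{L'}\ \ge\ \frac{a^2}{64}{\sum}'\,b_{\sigma,v}\psi_L(\theta_v)\ \ge\ 2\kappa\int_{I_L}W_j .$$
Since $\psi_{L'}\ge\psi_L-\kappa\mathbf 1_{I_L}$ and $\psi_L\le\mathbf 1_{I_L}$, we conclude that
$$\int W_{j+1}\psi_{L'}\ \ge\ (1+\kappa)\int W_j\psi_L .$$

Apply this successively to $L_j=\max(2,10-j\kappa)$. For $8/\kappa\le j\le r/2$ we get
$$\int_{-\pi}^{\pi}W_j\ \ge\ (1+\kappa)^j\int W_0\psi_{10}\ \ge\ c\,(1+\kappa)^j\int_{-4\pi}^{4\pi}W_0 .$$
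The last integral is positive. If $K$ is large and $j=\lfloor r/2\rfloor$, this contradicts \eqref{upper}. QED.

\head{4.C. Conclusion of the Proof of Theorem 1.C.} Let $f:S^2\to S^2$ map each cell to a set of diameter at most $1/(1000R)$. We must show that $\deg f=0$.

The target contains eight disjoint discs of radius $\frac12$, centred at the vertices of an inscribed cube. One of them has a pullback of area at most $\pi/2$. Let $y$ be its centre, and let $D$ be the disc of radius $\frac14$ about $y$. Call a cell \emph{marked} if its image meets $D$. If no cell is marked, then $\deg f=0$.

Otherwise, choose a maximal family of marked cells $\sigma_i$ whose balls $B_R(\sigma_i)$ are disjoint. These balls are mapped into the disc of radius $0.3$ about $y$. So 4.B provides disjoint loops $\gamma_i\subset B_R(\sigma_i)$.

Let $A$ be a component of the complement of these loops. It has at most two boundary loops, since three would cut off three disjoint discs of area greater than $4\pi/3$.

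By maximality, each point of $A\cap f^{-1}(D)$ is joined to one of the loops by a path inside the union of two intersecting $R$-balls. This path meets $\partial A$, and its image has diameter less than $0.01$. Hence $f(\partial A)$ and $f(A)\cap D$ are contained in the union of at most two closed discs of radius $0.02$, with centres within $0.3$ of $y$.

The complement of these discs is connected. It contains the antipode $-y$, and it contains points of $D$, which $f(A)$ misses. So the local degree of $f|_A$ over $-y$ is zero. Summing over all components $A$ gives $\deg f=0$. Thus $\Rad(T)\le1000R$. QED.

\section{Obtuse Arcs, Prescribed Faces and the Proof of Theorem 1.1.A}

We work with the polar polytope $Q\subset S^{n-1}$ of $Y$. Its vertices are the outer unit normals of the facets of $Y$, and its edge lengths are the complementary dihedral angles of $Y$. So we must study deformations of $Q$ in which no edge becomes shorter than it was initially.

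The obstruction is that a projective map close to the identity cannot lengthen all parts of an arc longer than $\pi/2$. We first use this to exclude projective deformations, and then force all deformations to be projective on a spanning set of vertices.

\step{The Nonagons.} Let $f_1,\dots,f_n$ be unit vectors in $\R^n$ with $\langle f_i,f_j\rangle=-1/n$ for $i\ne j$. This Gram matrix is positive definite, so they form a basis. For a small rational $\eps>0$, consider the points
$$[f_i+\eps f_j]\qquad\text{and}\qquad[f_i+\eps^2(f_j+f_k)],\qquad i,j,k\text{ distinct}.$$
Let $V$ be the set of all these points. Exactly nine of them lie in the triangle $f_if_jf_k$, and they are the vertices of a convex nonagon $P_{ijk}$. Three of its edges follow the side $f_if_j$: a long one contained in this side, and two short ones near its ends.

\head{5.A. Obtuse Arc Lemma.} \emph{Let $\eps$ be sufficiently small. Then every linear map of $\R^n$ that is sufficiently close to the identity, and shortens no edge of any $P_{ijk}$, is a multiple of an orthogonal map.}

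\step{Proof.} Equivalently, we keep the rays fixed and vary the scalar product. Under a variation in the direction of a symmetric form $S$, the length element of a unit speed great circle $\gamma(s)$ has logarithmic derivative
$$h(s)=\tfrac12\bigl(S(\gamma',\gamma')-S(\gamma,\gamma)\bigr)=A\cos2s+B\sin2s .$$
Let $\gamma$ run from $f_i$ to $f_j$ for $|s|\le l/2$, where $\cos l=-1/n$.

As $\eps\to0$, the two short edges along this side converge to its endpoints, and their directions converge to the direction of the side. So the logarithmic derivatives of the lengths of the three edges converge to
$$A\cos l-B\sin l,\qquad A\,\frac{\sin l}{l},\qquad A\cos l+B\sin l .$$
Since $\cos l<0$, these three numbers are non-negative only if $A=B=0$. This means that $S$ is proportional to the scalar product on the plane of $f_i$ and $f_j$. If this holds for all pairs $i,j$, then $S$ is proportional to the scalar product on $\R^n$.

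By compactness there is an $\eta>0$ such that, for all small $\eps$, every traceless $S$ of norm one gives some edge a logarithmic derivative less than $-\eta$. Fix such an $\eps$. The edge lengths are smooth functions of the scalar product and do not change when it is rescaled. The lemma follows. QED.

\medskip
The next theorem belongs to the theory of realization spaces developed in [RG1996].

\head{5.B. Prescribed Face Theorem} (Below [Bel2002], Dobbins [Do2017]). \emph{For every convex $m$-polytope $P$ with algebraic vertex coordinates there is a convex $(m+2)$-polytope $\widehat P$ with a distinguished face, such that in every realization of the combinatorial type of $\widehat P$ this face is projectively equivalent to $P$.}

\medskip
We use it for $m=2$. The nonagons have rational coordinates in the basis $f_1,\dots,f_n$, so it applies to them.

\head{5.C. Attachment Lemma.} \emph{If $n\ge6$, there is a convex $(n-1)$-polytope $Q_0\subset S^{n-1}$ that has, for each triple $i,j,k$, a $4$-face of the combinatorial type of $\widehat P_{ijk}$ whose distinguished face is $P_{ijk}$.}

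\step{Proof.} Let $x_1,\dots,x_n$ be the coordinates in the basis $f_1,\dots,f_n$, and put
$$h_{ijk}=\sum_{l\ne i,j,k}x_l,\qquad b_{ijk}=f_i+f_j+f_k .$$
Realize $\widehat P_{ijk}$ as a cone in $\R^5$. Since $n-1\ge5$, there is a linear injection $A:\R^5\to\ker h_{ijk}$ that takes the distinguished face onto the cone over $P_{ijk}$.

Let $\phi$ be a linear form on $\R^5$ that vanishes on this face and is positive on the other extreme rays. Replace $A$ by $A+\Lambda\,\phi(\cdot)\,b_{ijk}$, with $\Lambda$ large. This is $A$ composed with a shear of $\R^5$, so it is still injective. It is unchanged on the distinguished face. All the other vertices are now as close to $[b_{ijk}]$ as we wish.

Let $Q_0$ be the convex hull of the resulting $4$-polytopes. It spans $\R^n$ and lies in the open hemisphere $\sum x_l>0$. The form $h_{ijk}$ vanishes on the copy of $\widehat P_{ijk}$. It is positive at the points of $V$ outside $P_{ijk}$, and near $[b_{i'j'k'}]$ for every other triple. Hence this copy is a face of $Q_0$. QED.

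\head{5.D. Conclusion of the Proof of Theorem 1.1.A.} Let $Y_0$ be the polar of $Q_0$, let $Y_t$ be a family as in the theorem, and let $Q_t$ be the polar family. The nonagons are faces of $Q_0$, so their edges are edges of $Q_0$. Let $V_t$ be the set of vertices of $Q_t$ that correspond to $V$.

We claim that $V_t$ is congruent to $V$, as a labelled configuration, for all $t$. The set of such $t$ is closed and contains $0$. To see that it is open, suppose that $V_{t_0}=V$ after a rotation, and let $t$ be close to $t_0$.

By 5.B, each nonagon of $Q_t$ is projectively equivalent to $P_{ijk}$. The equivalence can be taken to respect the labels, since the labelled projective class varies continuously in a finite set. So there are linear injections
$$A_{ijk}:\operatorname{span}(f_i,f_j,f_k)\to\R^n,$$
close to the inclusions, that take the vertices of $P_{ijk}$ to their new positions.

Let $\Pi_{ij}$ be the plane spanned by the new positions of $[f_i+\eps f_j]$ and $[f_j+\eps f_i]$. Then $A_{ijk}f_i$ spans $\Pi_{ij}\cap\Pi_{ik}$. The three planes $\Pi_{ij},\Pi_{ik},\Pi_{il}$ meet pairwise in lines, and for $t$ near $t_0$ they do not lie in a $3$-dimensional space. Hence these three lines coincide. So there are vectors $f_i'$, close to $f_i$, with
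$$A_{ijk}f_i=\mu_i^{ijk}f_i',\qquad\mu_i^{ijk}>0 .$$

The ratio $r_{ij}=\mu_i^{ijk}/\mu_j^{ijk}$ is determined by the new position of $[f_i+\eps f_j]$, so it does not depend on $k$. Since $r_{ij}r_{jk}=r_{ik}$, we have $r_{ij}=\mu_i/\mu_j$ for some numbers $\mu_i$ close to $1$. The single linear map $f_i\mapsto\mu_if_i'$ then takes $V$ to $V_t$. It is close to the identity and shortens no edge of the nonagons. By 5.A it acts on the sphere as an isometry. This proves the claim.

Finally, regard the points of $V$ as unit vectors. They span $\R^n$, so
$$\delta=\min_{|y|=1}\ \max_{u\in V}|\langle y,u\rangle|>0 .$$
Each $u\in V_t$ is normal to a facet of $Y_t$, so the equator $u^\perp$ meets $Y_t$. Hence $|\langle y,u\rangle|\le\operatorname{diam}Y_t$ for all $y\in Y_t$ and $u\in V_t$. Since $V_t$ is congruent to $V$, we get $\operatorname{diam}Y_t\ge\delta$. QED.

\section{References}

\noindent[Bel2002] A. Below, \emph{Complexity of triangulation}, doctoral thesis, ETH Z\"urich, 2002.

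\smallskip\noindent[Ben2000] Y. Benoist, \emph{Tores affines}, Contemp. Math. 262 (2000).

\smallskip\noindent[BDG2018] J.-D. Boissonnat, R. Dyer, A. Ghosh, \emph{Delaunay triangulation of manifolds}, Found. Comput. Math. 18 (2018).

\smallskip\noindent[BWY2015] J.-D. Boissonnat, C. Wormser, M. Yvinec, \emph{Anisotropic Delaunay mesh generation}, SIAM J. Comput. 44 (2015).

\smallskip\noindent[CH1980] R. Connelly, D. W. Henderson, \emph{A convex 3-complex not simplicially isomorphic to a strictly convex complex}, Math. Proc. Cambridge Philos. Soc. 88 (1980).

\smallskip\noindent[Do2017] M. G. Dobbins, \emph{Antiprismless, or: reducing combinatorial equivalence to projective equivalence in realizability problems for polytopes}, Discrete Comput. Geom. 57 (2017).

\smallskip\noindent[DRS2010] J. De Loera, J. Rambau, F. Santos, \emph{Triangulations: Structures for Algorithms and Applications}, Springer, 2010.

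\smallskip\noindent[Gr2014] M. Gromov, \emph{Dirac and Plateau billiards in domains with corners}, Cent. Eur. J. Math. 12 (2014), 1109--1156.

\smallskip\noindent[Gr2022] M. Gromov, \emph{Convex polytopes, dihedral angles, mean curvature and scalar curvature}, arXiv:2207.13346.

\smallskip\noindent[H\"o1979] L. H\"ormander, \emph{The Weyl calculus of pseudo-differential operators}, Comm. Pure Appl. Math. 32 (1979).

\smallskip\noindent[RG1996] J. Richter-Gebert, \emph{Realization Spaces of Polytopes}, Lecture Notes in Math. 1643, Springer, 1996.

\smallskip\noindent[WWXZ2026] G. Wang, J. Wang, Z. Xie, B. Zhu, \emph{Scalar-mean rigidity theorem and Llarull's theorem for nonspin manifolds}, arXiv:2609.15907.

\end{document}
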